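\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\w}{\omega}
\newcommand{\lm}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\inc}{\subseteq}
\newcommand{\sk}{{\sf k}}
\newcommand{\ma}{{\mathfrak a}}
\newcommand{\mb}{{\mathfrak b}}
\newcommand{\mc}{{\mathfrak c}}
\newcommand{\md}{{\mathfrak d}}
\newcommand{\mf}{{\mathfrak f}}
\newcommand{\mv}{{\mathfrak v}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\M}{{\mathfrak M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Hom}{Hom}
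\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{\large Exact Values of Gorenstein Colength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ananthnarayan asked whether the Gorenstein colength of an Artinian local ring $R$ satisfies $g(R) \leq \lm(R/\soc(R))$. He proved this for quotients by powers of parameter ideals of power series rings in characteristic zero, and in codimension two. We determine $g(R)$ in three situations.
(a) If $\md$ is a parameter ideal of a Cohen--Macaulay local ring $T$ of dimension at least two, then $g(T/\md^n) = \lm(T/\md^{n-1})$ if and only if $T$ is Gorenstein. There is no condition on the characteristic or on the residue field.
(b) If $T$ is a two-dimensional regular local ring with infinite residue field, then $g(T/\mb) = e_0(\mb) - \lm(T/\mb)$ for every $\m_T$-primary ideal $\mb$.
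(c) In every embedding dimension at least three there are level algebras with $g(R) = \lm(R)$, all of whose minimal Gorenstein covers have larger embedding dimension. In particular, Ananthnarayan's questions on the socle and on self-dual ideals have negative answers.\\
Keywords: Gorenstein colength; canonical trace; Gorenstein linkage.
\end{abstract}

\section{\large Introduction}

We start with the invariant studied in this paper, which was introduced by Ananthnarayan in \cite{A1}. Throughout, $\lm$ denotes length.

\begin{definition}
A {\it Gorenstein cover} of an Artinian local ring $(R,\m,\sk)$ is a Gorenstein Artin local ring $S$ with a surjection $S \to R$. The {\it Gorenstein colength} $g(R)$ is the least value of $\lm(S) - \lm(R)$ over all such covers. A cover attaining this value is called {\it minimal}.
\end{definition}

The embedding dimension and the characteristic of $S$ are not prescribed. Let $\w$ be the canonical module of $R$ and $\w^*(\w)$ its trace ideal, that is, the sum of the images of all $R$-linear maps $\w \to R$. An ideal $\ma$ is {\it self-dual} if it is isomorphic to $\ma^\vee = \Hom_R(\ma,\w)$. By \cite[Proposition 2.2 and Corollary 3.8]{A1}, we have the {\it fundamental inequalities}
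\[
\boxed{\ \lm(R/\w^*(\w)) \ \leq\ \min\{\lm(R/\ma) : \ma \simeq \ma^\vee\} \ \leq\ g(R) \ \leq\ \lm(R).\ }
\]
The last one comes from the idealization $R \ltimes \w$. The following two questions are \cite[Question 3.9]{A1} and \cite[Question 1.5]{A2}.

\begin{question}\label{Q1}
Does $g(R)$ always equal the smallest colength of a self-dual ideal?
\end{question}

\begin{question}\label{Q2}
Does the inequality $g(R) \leq \lm(R/\soc(R))$ always hold?
\end{question}

Since the socle is self-dual, a counterexample to Question \ref{Q2} is also one to Question \ref{Q1}. It likewise settles the stronger questions \cite[Question 3.10]{A1} and \cite[Question 1.4]{A2}, which ask for covers of prescribed length.

The closest earlier work is \cite{A2}. Its Theorem 3.1 gives $g(T/\md^n) = \lm(T/\md^{n-1})$ for a parameter ideal $\md$ of a power series ring $T$ (in at least two variables) over a field of characteristic zero. Its Theorem 5.4 answers Question \ref{Q2} positively for quotients of two-dimensional regular local rings with infinite residue field. Rings of colength at most two are studied in \cite{HV,A1,EH}, and algorithms for minimal covers are developed in \cite{EHM}. The canonical trace of monomial algebras is described in \cite{GHHM,M1}, and that of quotients by powers of graded ideals is bounded in \cite{M2}. To our knowledge, Questions \ref{Q1} and \ref{Q2} have remained open.

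In section 3, we find the exact range of validity of the formula of \cite{A2} among Cohen--Macaulay local rings $T$ of dimension at least two:
\[
g(T/\md^n) = \lm(T/\md^{n-1}) \quad\text{if and only if}\quad T \text{ is Gorenstein}
\]
(Theorem \ref{sop}). Singular rings, mixed characteristic and finite residue fields are all allowed. In section 4, the same construction extends the direct Gorenstein links of \cite{A2} to this generality.

In section 5, we replace the inequality of \cite[Theorem 5.4]{A2}, under the same hypotheses, by the formula
\[
g(T/\mb) = e_0(\mb) - \lm(T/\mb),
\]
where $e_0$ denotes multiplicity (Theorem \ref{two}). We also answer Question \ref{Q1} positively for these rings.

In section 6, we show that both questions fail in every embedding dimension $d \geq 3$ and over every field (Theorem \ref{explicit}). One counterexample is
\[
\sk[X,Y,Z]/\big((X^5,Y^5,Z^5)^2 + (X,Y,Z)^{11}\big).
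\]
Over an infinite field we obtain the extreme value $g(R) = \lm(R)$ for each $d \geq 3$, so that no cover is shorter than the idealization (Theorem \ref{three}).

\section{\large Maps from $\w$ to $R$}

Our lower bounds on $g(R)$ start from restrictions on maps $\w \to R$. The first two remarks collect known facts; see \cite[Sections 3 and 4]{A1}.

\begin{remark}\label{cover}
Let $\pi : S \to R$ be a Gorenstein cover with kernel $K$, and put $W = (0 :_S K)$. Then $W \simeq \w$, and duality in $S$ gives
\[
(0 :_S W) = K, \qquad \lm(S/W) = \lm(K) = \lm(S) - \lm(R).
\]
The restriction $\varphi = \pi|_W$ is an $R$-linear map $\w \to R$ whose kernel lies in $K$. As $\lm(\w) = \lm(R)$, we get
\[
\lm(S) - \lm(R) \geq \lm(\ker \varphi) = \lm(R/\varphi(\w)).
\]
\end{remark}

\begin{remark}\label{adj}
1. A self-dual ideal $\ma$ is the image of a map $\w \to R$, because $\w = R^\vee$ maps onto $\ma^\vee$. In particular, $\soc(R) \inc \w^*(\w)$.

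\noindent
2. (Huneke and Vraciu \cite{HV}.) Since $\Hom_R(\w,\w) = R$, each $\varphi : \w \to R$ determines a map $\varphi^* : \w \to R$ with $\varphi(x)y = \varphi^*(y)x$ for all $x,y \in \w$.
\end{remark}

For a matrix $\Phi$, we write $I_j(\Phi)$ for the ideal of its $j \times j$ minors, with $I_0(\Phi)$ the unit ideal. The next lemma combines the description of the trace in \cite[Lemma 2.1]{A2} with Cramer's rule.

\begin{lemma}\label{cramer}
Let $T$ be a two-dimensional regular local ring and $\mb$ an $\m_T$-primary ideal with minimal resolution $0 \to T^t \overset{\Phi}\to T^{t+1} \to \mb \to 0$. Let $\tau \inc T$ be the preimage of the trace ideal $\w^*(\w)$ of $R = T/\mb$. Then $\mb\tau \inc \mb\, I_{t-1}(\Phi)$.
\end{lemma}

\begin{proof}
The module $\w$ is the cokernel of the transpose of $\Phi$. So a map $\w \to R$ is given by a vector $z \in T^t$ with $\Phi z \in \mb T^{t+1}$, and its image is generated by the entries of $z$. If $\Psi$ is a $t \times t$ submatrix of $\Phi$, then multiplying $\Psi z$ by the adjugate of $\Psi$ shows that the entries of $\det(\Psi)z$ lie in $\mb I_{t-1}(\Phi)$. By the Hilbert--Burch theorem, $\mb = I_t(\Phi) \inc I_{t-1}(\Phi)$. The lemma follows, since $\tau$ is generated by $\mb$ and the entries of all such $z$.
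\end{proof}

\section{\large Powers of Parameter Ideals}

This section is devoted to the following theorem.

\begin{theorem}\label{sop}
Let $T$ be a Cohen--Macaulay local ring of dimension $d \geq 2$, let $\md = (f_1,\ldots,f_d)$ be generated by a system of parameters, and let $n \geq 1$. Then
\[
g(T/\md^n) \geq \lm(T/\md^{n-1}),
\]
with equality if and only if $T$ is Gorenstein.
\end{theorem}

The assumption $d \geq 2$ is needed: if $T$ is Gorenstein of dimension one, then every $T/\md^n$ is Gorenstein.

\medskip\noindent
{\bf Notation:} For $u \in \Z^d$ put $|u| = \sum u_i$. Vectors are compared componentwise, and $\ep_1,\ldots,\ep_d$ is the standard basis. Let $R = T/\md^n$. Completing $T$ affects neither the hypotheses nor the conclusion, so we assume that $T$ is complete, with canonical module $\Omega$. The injective hull of the residue field is
\[
E = H^d_{\m_T}(\Omega) = \varinjlim_{u \in \N^d} \Omega/(f_1^{u_1+1},\ldots,f_d^{u_d+1})\Omega,
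\]
where the transition maps are multiplications by the $f_i$ and are injective (see \cite[Sections 3.3 and 3.5]{BH}). Let $[z;u] \in E$ be the class of $z \in \Omega$ in the term indexed by $u$, and put $[z;u] = 0$ if $u$ has a negative entry. Then
\[
f_i\,[z;u] = [z;u-\ep_i].
\]
The elements $[z;0]$ form a copy of $\Omega/\md\Omega$. This is the canonical module of $T/\md$, so it is faithful over $T/\md$. We identify $\w$ with $(0 :_E \md^n)$.

\begin{lemma}\label{gens}
The module $\w$ is generated by the elements $[z;u]$ with $z \in \Omega$, $u \in \N^d$ and $|u| = n-1$.
\end{lemma}

\begin{proof}
Let $M$ be the submodule that they generate. It is killed by $\md^n$ and contains $[z;u]$ whenever $|u| < n$. Let $t \in \md^j \setminus \md^{j+1}$ with $j < n$, and write $t = \sum_{|u| = j} t_u f^u$. For some $u$ we have $t_u \notin \md$, and then $t[z;u] = t_u[z;0]$ is nonzero for a suitable $z$. Thus $\ann_T M = \md^n$, and Matlis duality gives $M = (0 :_E \md^n)$.
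\end{proof}

The induction in the next proof is the one used in \cite[Theorem 3.2]{A2} for power series rings.

\begin{proposition}\label{lower}
Every map $\varphi : \w \to R$ satisfies $\varphi(\w) \inc \md^{n-1}R$. If equality holds for some $\varphi$, then $T$ is Gorenstein.
\end{proposition}

\begin{proof}
The associated graded ring of $\md$ is a polynomial ring over $T/\md$ in the classes of the $f_i$. Hence
\[
(0 :_R f_1) = (0 :_R \md) = \md^{n-1}R \simeq (T/\md)^N, \qquad N = \binom{n+d-2}{d-1}.
\]
By Lemma \ref{gens}, it suffices to show that $f_1\varphi([z;u]) = 0$ when $|u| = n-1$. We use induction on $u_1$. If $u_1 = 0$, then $f_1[z;u] = 0$. Otherwise $f_1[z;u] = f_2[z;u']$ with $u' = u - \ep_1 + \ep_2$. By induction $\varphi([z;u'])$ lies in $(0 :_R f_1) = \md^{n-1}R$, so it is killed by $f_2$. This proves the first assertion.

Suppose that $\varphi(\w) = \md^{n-1}R$. Then $\varphi$ induces a surjection from
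\[
\w/\md\w \simeq (0 :_R \md)^\vee \simeq (\Omega/\md\Omega)^N
\]
onto $(T/\md)^N$. The lengths agree, so this is an isomorphism. Counting generators shows that $\Omega$ is cyclic, and so $T$ is Gorenstein.
\end{proof}

For the upper bound, \cite{A2} uses a Lefschetz property of monomial complete intersections, and this is where characteristic zero enters. Over an infinite field one could instead use a general compressed Gorenstein algebra, that is, an invertible catalecticant matrix (see \cite{IK}). We need a catalecticant matrix that is invertible over $\Z$. The following lemma provides one. It is the product form of the classical proof, by orthogonal polynomials, that the Hankel determinants of the Catalan numbers equal $1$.

\begin{lemma}\label{hankel}
There are integers $\kappa_\alpha$, $\alpha \in \N^{d-1}$, such that $\det(\kappa_{\alpha+\beta})_{|\alpha|,|\beta| \leq m} = 1$ for every $m \geq 0$.
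\end{lemma}

\begin{proof}
Define monic polynomials $p_j \in \Z[Y]$ of degree $j \geq 0$ by $p_0 = 1$ and $Yp_j = p_{j+1} + p_{j-1}$, where $p_{-1} = 0$. The products $p_\alpha = \prod_i p_{\alpha_i}(Y_i)$ form a basis of $\Z[Y_1,\ldots,Y_{d-1}]$. Let $\langle\ ,\ \rangle$ be the bilinear form for which this basis is orthonormal. By the recurrence, multiplication by each $Y_i$ is self-adjoint. So if $\kappa_\alpha = \langle Y^\alpha,1\rangle$, then $\langle Y^\alpha,Y^\beta\rangle = \kappa_{\alpha+\beta}$.

Both $\{Y^\alpha\}_{|\alpha| \leq m}$ and $\{p_\alpha\}_{|\alpha| \leq m}$ are $\Z$-bases of the polynomials of degree at most $m$. Their Gram matrices therefore have the same determinant, which is $1$.
\end{proof}

Suppose now that $T$ is Gorenstein, and take $\Omega = T$. For $u \in \N^d$ write $\hat u = (u_1,\ldots,u_{d-1})$, and define
\[
\xi_m = \sum_{|u| = m} \kappa_{\hat u}\,[1;u] \in E, \qquad \mc_m = \ann_T(\xi_m).
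\]

\begin{proposition}\label{upper}
If $T$ is Gorenstein, then $T/\mc_{2n-2}$ and $T/\mc_{2n-1}$ are Gorenstein Artin local rings, and
\[
(\mc_{2n-2} :_T \md^{n-1}) = \md^n = (\mc_{2n-1} :_T \md^n).
\]
\end{proposition}

\begin{proof}
For $w \in \N^d$ with $|w| = n-1$, we have
\[
f^w\xi_{2n-2} = \sum_{|u| = n-1} \kappa_{\hat u + \hat w}\,[1;u].
\]
The map $u \mapsto \hat u$ is a bijection from $\{u \in \N^d : |u| = n-1\}$ to $\{\alpha \in \N^{d-1} : |\alpha| \leq n-1\}$. So the coefficient matrix is invertible over $\Z$ by Lemma \ref{hankel}, and Lemma \ref{gens} gives $\md^{n-1}\xi_{2n-2} = \w$.

Next, $f_d\xi_{2n-1} = \xi_{2n-2}$ and $\md^{2n}\xi_{2n-1} = 0$. Hence $\md^n\xi_{2n-1} = \w$ as well. Taking annihilators yields the two colon formulas. Finally, for $m = 2n-2$ and $m = 2n-1$, the module $T/\mc_m \simeq T\xi_m$ is a nonzero submodule of $E$ of finite length, so its socle is simple.
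\end{proof}

\begin{proof}[Proof of Theorem \ref{sop}]
Let $\varphi : \w \to R$ come from a minimal cover as in Remark \ref{cover}. By Proposition \ref{lower},
\[
g(R) \geq \lm(R/\varphi(\w)) \geq \lm(T/\md^{n-1}).
\]
If the outer terms are equal, then $\varphi(\w) = \md^{n-1}R$, and $T$ is Gorenstein by the same proposition.

Conversely, let $T$ be Gorenstein and $S = T/\mc_{2n-2}$. By Proposition \ref{upper}, $S$ is a Gorenstein cover of $R$ with kernel $(0 :_S \md^{n-1})$. This kernel has length $\lm(S/\md^{n-1}S) = \lm(T/\md^{n-1})$.
\end{proof}

\begin{corollary}
If $T$ in Theorem \ref{sop} is Gorenstein, then Questions \ref{Q1} and \ref{Q2} have positive answers for $R = T/\md^n$.
\end{corollary}

\begin{proof}
Proposition \ref{lower} and Theorem \ref{sop} give $g(R) \leq \lm(R/\w^*(\w))$. Now use the fundamental inequalities and the inclusion $\soc(R) \inc \w^*(\w)$.
\end{proof}

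\section{\large An Application to Gorenstein Linkage}

Two $\m_T$-primary ideals $\ma$ and $\mb$ are {\it directly linked via a Gorenstein ideal} if there is an ideal $\mc \inc \ma \cap \mb$ such that $T/\mc$ is Gorenstein Artin, $(\mc : \ma) = \mb$ and $(\mc : \mb) = \ma$. For power series rings in characteristic zero, the next statement is \cite[Remark 4.5]{A2}.

\begin{corollary}
Let $T$ be a Gorenstein local ring of dimension at least two, $\md$ a parameter ideal and $n \geq 2$. Then $\md^n$ is directly linked via Gorenstein ideals both to $\md^{n-1}$ and to itself.
\end{corollary}

\begin{proof}
Ideals of finite colength in $T$ and in its completion correspond to each other, compatibly with colons. So we may assume that $T$ is complete. The ideals $\mc_{2n-2}$ and $\mc_{2n-1}$ of Proposition \ref{upper} lie in $\md^n$, and the second links $\md^n$ to itself. Duality in $T/\mc_{2n-2}$ turns $(\mc_{2n-2} : \md^{n-1}) = \md^n$ into $(\mc_{2n-2} : \md^n) = \md^{n-1}$.
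\end{proof}

\section{\large A Formula in Codimension Two}

\noindent
{\bf Notation:} In this section $(T,\m_T,\sk)$ is a two-dimensional regular local ring with $\sk$ infinite, and $E$ is the injective hull of $\sk$. For an $\m_T$-primary ideal $\mb$, we write $\overline\mb$ for its integral closure. A minimal reduction $\mc$ of $\mb$ is generated by two elements, is also a minimal reduction of $\overline\mb$, and satisfies $\lm(T/\mc) = e_0(\mb)$.

\medskip
By \cite[Proposition 5.3]{A2}, the ring $T/\mc$ is the shortest cover of $T/\mb$ among the quotients of $T$. We show that no other Gorenstein ring does better, whatever its embedding dimension.

\begin{theorem}\label{two}
Let $\mb$ be an $\m_T$-primary ideal and $R = T/\mb$. Then
\[
g(R) \;=\; \min\{\lm(R/\ma) : \ma \simeq \ma^\vee\} \;=\; e_0(\mb) - \lm(R).
\]
\end{theorem}

The proof uses the following result from \cite[Section 3]{HS}. The ideal appearing in it is Lipman's adjoint ideal \cite{L}.

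\begin{theorem}[Huneke, Swanson]\label{HSthm}
Let $\mb$ be an integrally closed $\m_T$-primary ideal with minimal resolution $0 \to T^t \overset{\Phi}\to T^{t+1} \to \mb \to 0$, and let $\mc$ be a minimal reduction of $\mb$. Then $(\mc :_T \mb) = I_{t-1}(\Phi)$.
\end{theorem}

\begin{corollary}\label{trace}
With notation as in Theorem \ref{HSthm}, the preimage $\tau \inc T$ of the canonical trace of $T/\mb$ is contained in $(\mc :_T \mb)$.
\end{corollary}

\begin{proof}
By Lemma \ref{cramer} and Theorem \ref{HSthm}, $\mb\tau \inc \mb(\mc :_T \mb) \inc \mc$.
\end{proof}

We now pass from integrally closed ideals to arbitrary ones. The idea is to find one submodule of $\w$ that is shrunk by every map $\w \to R$.

\begin{proposition}\label{kernel}
Let $\mb$ be an $\m_T$-primary ideal, $\mc$ a minimal reduction of $\mb$ and $R = T/\mb$. Every map $\varphi : \w \to R$ satisfies $\lm(\ker\varphi) \geq \lm(\mb/\mc)$.
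\end{proposition}

\begin{proof}
Put $R' = T/\overline\mb$ and $\mathfrak q = (\mc :_T \overline\mb)$. By Corollary \ref{trace} applied to $\overline\mb$, we have $\overline\mb \inc \mathfrak q$, and the canonical trace of $R'$ lies in $\mathfrak qR'$. Consider the submodules
\[
U = (0 :_E \mathfrak q) \ \inc\ \w' = (0 :_E \overline\mb) \ \inc\ \w = (0 :_E \mb).
\]
Here $\w'$ is the canonical module of $R'$. Let $\psi : \w' \to R'$ be the composite of the inclusion $\w' \inc \w$, the map $\varphi$ and the projection $R \to R'$.

The map $\psi^*$ of Remark \ref{adj} has image in $\mathfrak qR'$. So for $x \in U$ and $y \in \w'$,
\[
\psi(x)y = \psi^*(y)x = 0.
\]
As $\w'$ is faithful over $R'$, we get $\psi(U) = 0$. In other words, $\varphi(U) \inc \overline\mb/\mb$.

Matlis duality and duality in the Gorenstein ring $T/\mc$ give $\lm(U) = \lm(T/\mathfrak q) = \lm(\overline\mb/\mc)$. Therefore
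\[
\lm(\ker\varphi) \geq \lm(U) - \lm(\varphi(U)) \geq \lm(\overline\mb/\mc) - \lm(\overline\mb/\mb) = \lm(\mb/\mc). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Let $\mc$ be a minimal reduction of $\mb$. A self-dual ideal $\ma$ is the image of some $\varphi : \w \to R$, so $\lm(R/\ma) = \lm(\ker\varphi) \geq \lm(\mb/\mc)$ by Proposition \ref{kernel}. On the other hand, $T/\mc$ is a Gorenstein cover of $R$. Together with the fundamental inequalities, this gives
\[
\lm(\mb/\mc) \leq \min\{\lm(R/\ma) : \ma \simeq \ma^\vee\} \leq g(R) \leq \lm(\mb/\mc) = e_0(\mb) - \lm(R). \qedhere
\]
\end{proof}

\section{\large The Case of Codimension at Least Three}

Let $P = \sk[X_1,\ldots,X_d]$ be a polynomial ring over a field, with $d \geq 3$, and let $\M = (X_1,\ldots,X_d)$. A graded Artinian quotient of $P$ is {\it level} if its socle lies in a single degree. We prove two theorems.

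\begin{theorem}\label{explicit}
Let $\sk$ be any field and
\[
R = P/\big((X_1^5,\ldots,X_d^5)^{d-1} + \M^{5d-4}\big).
\]
Then $g(R) > \lm(R/\soc(R))$.
\end{theorem}

\begin{theorem}\label{three}
Let $\sk$ be an infinite field and $d \geq 3$. There are level $\sk$-algebras $R$ of embedding dimension $d$, with $r = \lm(\soc(R))$ arbitrarily large, such that\\
{\rm i)} $g(R) = \lm(R)$,\\
{\rm ii)} $\min\{\lm(R/\ma) : \ma \simeq \ma^\vee\} = \lm(R) - r$, and\\
{\rm iii)} every minimal Gorenstein cover of $R$ has embedding dimension $d + r$.
\end{theorem}

\noindent
{\bf Notation:} All the rings $R$ in this section have the form
\[
R = P/(\mf + \M^{s+1}), \qquad \mf = (F_1,\ldots,F_v),
\]
where the $F_j$ are forms of the same degree $e$, with $2 \leq e \leq s$. We put $r = \lm(\soc(R))$, and we grade $\w = \Hom_\sk(R,\sk)$ so that $\w_{-i}$ is dual to $R_i$. Our basic hypothesis will be
\begin{equation}\tag{A}
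\soc(R) = R_s \quad\text{and}\quad \Hom_R(\w,R)_{2s-1} = 0.
\end{equation}

We first explain the role of (A) and give monomial rings that satisfy it. We then analyze the covers of rings satisfying (A).

\begin{lemma}\label{A}
If {\rm (A)} holds, then $\w^*(\w) = \soc(R)$.
\end{lemma}

\begin{proof}
Since $\soc(R) = R_s$, the module $\w$ is generated by $\w_{-s}$. So homogeneous maps $\w \to R$ of degree at least $2s$ have image in the socle. Suppose that $\varphi$ is a nonzero homogeneous map of degree $j < 2s$. Then $0 \neq \varphi(x) \in R_{j-s}$ for some $x \in \w_{-s}$. As $R$ has no socle in degrees below $s$, there is a form $G$ of degree $2s-1-j$ with $G\varphi(x) \neq 0$. Thus $G\varphi$ is a nonzero map of degree $2s-1$, contrary to (A). Hence $\w^*(\w) \inc \soc(R)$, and the reverse inclusion is in Remark \ref{adj}.
\end{proof}

Multigraded maps $\w \to R$ over a monomial algebra can be read off from the combinatorics of its standard monomials; see \cite{GHHM,M1}. We use this point of view to show that (A) holds when the $F_j$ are monomials lying far apart.

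\begin{proposition}\label{grid}
Let $c \geq 0$, $b \geq 1$ and $D \geq 5c+5$ be integers, and put $e = bD$ and $s = e+c$. Let $F_1,\ldots,F_v$ be distinct monomials of degree $e$, all of whose exponents are divisible by $D$. Then $R$ satisfies {\rm (A)}, and the map $(P_{i-e})^v \to P_i$ given by $F_1,\ldots,F_v$ is injective for all $i \leq s$.
\end{proposition}

\begin{proof}
Let $H \inc D\N^d$ be the set of exponents of the $F_j$, and let $\Delta \inc \N^d$ be the set of exponents of the monomials that are nonzero in $R$.

The least common multiple of two distinct $F_j$ has degree at least $e + D > s+1$. This gives the injectivity. Let $u \in \Delta$ with $|u| < s$. If neither $u+\ep_1$ nor $u+\ep_2$ were in $\Delta$, we would have $u + \ep_1 \geq h$ and $u + \ep_2 \geq h'$ for some $h,h' \in H$. Since $|u+\ep_1+\ep_2| \leq s+1$, this would force $h = h'$ and then $u \geq h$, which is false. Hence $\soc(R) = R_s$.

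The module $\Hom_R(\w,R)$ is $\Z^d$-graded. Let $\varphi$ be a map of multidegree $w$ with $|w| = 2s-1$. We must show that $\varphi = 0$. Let $\{\eta_u\}_{u \in \Delta}$ be the basis of $\w$ dual to the monomial basis $\{x^u\}_{u \in \Delta}$ of $R$. Thus $x_i\eta_u = \eta_{u-\ep_i}$, which is read as zero if $u_i = 0$. If $u$ and $w-u$ are both in $\Delta$, define $\gamma_u \in \sk$ by $\varphi(\eta_u) = \gamma_ux^{w-u}$. For all other $u \in \Z^d$ put $\gamma_u = 0$. The function $\gamma$ determines $\varphi$, and its support is a finite subset of
\[
\Lambda = \{u \in \Z^d : |u| = s-1 \text{ or } |u| = s\}.
\]
The set $\Lambda$ is stable under $u \mapsto w-u$.

Call $u \in \Lambda$ {\it blocked} if $u \geq h$ or $w - u \geq h$ for some $h \in H$. Call $u$ {\it free} if neither $u_1$ nor $w_1 - u_1$ is congruent modulo $D$ to one of $0,\ldots,c$. Observe that
\begin{equation}\label{box}
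u \in \Lambda,\ h \in H,\ u \geq h \quad\Longrightarrow\quad 0 \leq u_i - h_i \leq c \ \text{ for all } i.
\end{equation}
In particular, free points are not blocked.

\smallskip\noindent
{\it Step 1. If $|u| = s$ and neither $u$ nor $u' = u - \ep_i$ is blocked, then $\gamma_u = \gamma_{u'}$.}

If $u$ has a negative entry, then so does $u'$. If $w-u'$ has a negative entry, then so does $w-u$. In both cases $\gamma_u = \gamma_{u'} = 0$. In the remaining case $u$ and $w-u'$ lie in $\Delta$. The equation $x_i\varphi(\eta_u) = \varphi(x_i\eta_u)$ then reads $\gamma_ux^{w-u'} = \gamma_{u'}x^{w-u'}$, and $x^{w-u'} \neq 0$.

\smallskip
For indices $l \neq m$, the {\it $(l,m)$-walk} in $\Lambda$ is defined as follows: at a point $u$ with $|u| = s$ subtract $\ep_l$, and at a point with $|u| = s-1$ add $\ep_m$. By Step 1, $\gamma$ is constant along a walk as long as it meets no blocked point.

\smallskip\noindent
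{\it Step 2. If $u$ is free, then $\gamma_u = 0$.}

The $(2,3)$-walk from $u$ keeps the first coordinate fixed, so it consists of free points. It eventually leaves the finite support of $\gamma$.

\smallskip\noindent
{\it Step 3. If $u$ is not blocked, then $\gamma_u = 0$.}

Let $Q$ be the set of $u' \in \Lambda$ with $|u'_i - u_i| \leq 2c+2$ for all $i$. If $h \in H$ satisfies $u' \geq h$ for some $u' \in Q$, then by \eqref{box},
\[
u_i - 3c - 2 \leq h_i \leq u_i + 2c + 2 \quad\text{for all } i.
\]
Since $D > 5c+4$, there is at most one such $h$. If it exists, fix an index $i$ with $u_i < h_i$, which is possible because $u$ is not blocked. Otherwise put $i = 2$. In the same way, at most one $h' \in H$ satisfies $w - u' \geq h'$ for some $u' \in Q$. If it exists, fix $j$ with $w_j - u_j < h'_j$. Otherwise put $j = 2$.

If $i = 1$, then $h_1 - 2c - 2 \leq u_1 < h_1$, so $u_1$ is not congruent to any of $0,\ldots,c$ modulo $D$. If $j = 1$, the same holds for $w_1 - u_1$. So when $i = j = 1$, the point $u$ is free and Step 2 applies.

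In the other cases we choose $l \neq m$ with $1 \in \{l,m\}$, $m \neq i$ and $l \neq j$. Namely, if $i \neq 1$, take $m = 1$ and $l \in \{2,3\}\setminus\{j\}$. If $i = 1$ and $j \neq 1$, take $l = 1$ and $m = 2$. The first $4c+4$ steps of the $(l,m)$-walk from $u$ stay in $Q$. Along them the $i$th coordinate never increases and the $j$th never decreases, so no blocked point is met. The first coordinate takes $2c+3$ consecutive values, which are distinct modulo $D$. The definition of a free point excludes at most $2c+2$ residues. Thus the walk reaches a free point, and $\gamma_u = 0$ by Steps 1 and 2.

\smallskip
At blocked points $\gamma$ vanishes by definition. Hence $\varphi = 0$.
\end{proof}

A cover of $R$ need not be graded, and need not contain a field. The next remark sets up notation that is valid for all covers.

\begin{remark}\label{setup}
Assume (A), and let $\pi : S \to R$, $K$ and $W$ be as in Remark \ref{cover}.

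\smallskip\noindent
1. The subring $S_0 = \pi^{-1}(\sk)$ is local, with maximal ideal $K$ and residue field $\sk$. A finitely generated $S$-module has the same length over $S_0$ as over $S$. Choose lifts $y_i \in S$ of the variables, and put $\n = (y_1,\ldots,y_d)S$. Then $S = S_0[y_1,\ldots,y_d]$ and $\m_S = \n + K$. For $G \in S_0[X_1,\ldots,X_d]$, let $\overline G \in P$ be its reduction modulo $K$. Then $\pi(G(y))$ is the class of $\overline G$ in $R$.

\smallskip\noindent
2. Lift each $F_j$ to a form $\widetilde F_j$ of degree $e$ over $S_0$, and let $\mv$ be the ideal of $S$ generated by the elements $\widetilde F_j(y)$. Then $\mv + \n^{s+1} \inc K$. By Nakayama's lemma, forms of degree $i$ over $S_0$ whose reductions span $P_i$ generate the module of all forms of degree $i$ over $S_0$. Consequently, for $t \geq 1$ and $i \geq te$,
\begin{equation}\label{nak}
\M^i \inc \mf^{\,t} \quad\Longrightarrow\quad \n^i = \mv^t\,\n^{i-te}.
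\end{equation}

\noindent
3. Put $J = \pi^{-1}(\soc(R)) = (K :_S \m_S) = K + \n^s$. Lemma \ref{A} gives $W \inc J$. Since $K = (0 :_S W)$, we have $J = (0 :_S \m_SW)$. Therefore
\begin{equation}\label{annJ}
(0 :_S J) = \m_SW \inc K.
\end{equation}
Finally, $\lm(S) - \lm(R) = \lm(S/W)$ gives
\begin{equation}\label{excess}
\lm(S) - \lm(R) = \lm(R/\soc(R)) + \lm(J/W).
\end{equation}
\end{remark}

\begin{proof}[Proof of Theorem \ref{explicit}]
Here $e = s = 5(d-1)$ and $\mf = (X_1^5,\ldots,X_d^5)^{d-1}$. Condition (A) holds by Proposition \ref{grid}, with $c = 0$, $D = 5$ and $b = d-1$. If $u \in \N^d$ and $|u| = 2s$, then
\[
\sum_i \lfloor u_i/5 \rfloor \geq \frac{10(d-1) - 4d}{5} > d-2.
\]
Hence $\M^{2s} \inc \mf$.

Let $S$ be any Gorenstein cover of $R$. By \eqref{excess}, it suffices to show that $J \neq W$. Suppose that $J = W$. Then $\n^sK = 0$, and \eqref{nak} gives $\n^{2s} = \mv\n^s \inc K\n^s = 0$. So $\n^sW = \n^s(K + \n^s) = 0$, and $\n^s \inc (0 :_S W) = K$. This says that $R_s = 0$, contradicting $R_s = \soc(R)$.
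\end{proof}

To reach $g(R) = \lm(R)$, we must improve the bound $\lm(J/W) \geq 1$ to $\lm(J/W) \geq r$. The point of the next proof is that if $J/W$ is short, then some polynomial of low degree multiplies $\mv$ into $W$.

\begin{proposition}\label{criterion}
Assume {\rm (A)}. Suppose that there is an integer $q$ with $1 \leq q \leq s-e$ such that\\
{\rm (B)} $\M^{e+s-1} \inc \mf^2$,\\
{\rm (C)} $\M^s \inc \mf + (G)$ for every nonzero form $G \in P$ of degree $q$, and\\
{\rm (D)} $\binom{q+d}{d} > vr$.\\
Then $g(R) = \lm(R)$, and every minimal Gorenstein cover of $R$ has embedding dimension $d+r$.
\end{proposition}

\begin{proof}
Let $S$ be a minimal cover, with notation as in Remark \ref{setup}. Since $g(R) \leq \lm(R)$, equation \eqref{excess} gives $\lm(J/W) \leq r$.

Let $L$ be the free $S_0$-module of polynomials of degree at most $q$ in $X_1,\ldots,X_d$. Consider the $S_0$-linear map
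\[
L \to (J/W)^v, \qquad G \mapsto \big(G(y)\widetilde F_1(y),\ldots,G(y)\widetilde F_v(y)\big).
\]
Its image has length at most $vr$, while $L/KL$ has length $\binom{q+d}{d}$. By (D), its kernel is not contained in $KL$. So there is $G \in L$ with $\overline G \neq 0$ such that $\theta = G(y)$ satisfies $\theta\mv \inc W$. By (B) and \eqref{nak},
\begin{equation}\label{kill}
\theta\,\n^{e+s-1} \inc \theta\,\mv^2 \inc WK = 0.
\end{equation}
Let $G_0$ be the nonzero homogeneous component of $\overline G$ of least degree, say of degree $j \leq q$. Applying (C) to $X_1^{q-j}G_0$ gives $R_s = G_0R_{s-j}$. Since $\m^{s+1} = 0$ in $R$, this means that $\soc(R) = \pi(\theta)\m^{s-j}$. Hence
\[
J = K + \theta\,\n^{s-j}.
\]

Let $z \in W \cap \n^s$. Then $zK = 0$. Also $z\theta\n^{s-j} \inc \theta\n^{2s-j} = 0$ by \eqref{kill}, because $2s - j \geq e+s$. Thus $zJ = 0$, and $z \in K$ by \eqref{annJ}. We have shown that $W \cap \n^s \inc K \cap \n^s$. Therefore
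\[
r \geq \lm(J/W) \geq \lm\Big(\frac{W + \n^s}{W}\Big) = \lm\Big(\frac{\n^s}{W \cap \n^s}\Big) \geq \lm\Big(\frac{\n^s}{K \cap \n^s}\Big) = \lm(J/K) = r.
\]
So equality holds throughout, and \eqref{excess} yields $g(R) = \lm(R)$.

We turn to the embedding dimension. The equalities just obtained give
\[
J = W + \n^s \qquad\text{and}\qquad \n^{s+1} \inc K \cap \n^s = W \cap \n^s.
\]
Hence $\n J \inc W$. It follows that $\n^{s+1}K = 0$ and, by (B) and \eqref{nak}, that $\n^{e+s} \inc \n\mv^2 \inc \n JK = 0$.

We claim that $W \cap \n \inc \m_SW$. Write $z \in W \cap \n$ as $z = Z(y)$, where $Z$ is a polynomial over $S_0$ with no constant term. Since $\pi(z) \in R_s$, we have $\overline Z \in \mf + \M^s \inc \M^e$. So the coefficients of $Z$ in degrees below $e$ lie in $K$, and $z \in \n K + \n^e$. Then $z\n^s \inc \n^{s+1}K + \n^{e+s} = 0$. As $zK = 0$, we get $zJ = 0$, and the claim follows from \eqref{annJ}.

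Now $\m_S = \n + K = \n + J = \n + W$, so $\m_S/\n \simeq W/(W \cap \n)$. By the claim, this module has the same minimal number of generators as $W \simeq \w$, namely $r$. The $y_i$ are linearly independent modulo $\m_S^2$, since their images are independent modulo $\m^2$. Thus $\dim_\sk(\m_S/\m_S^2) = d+r$.
\end{proof}

It remains to satisfy (A)--(D) simultaneously. We check (A) on one family of monomials and (B), (C) on another, and then pass to general forms.

\begin{proof}[Proof of Theorem \ref{three}]
For $b \geq 1$, put $a = 10db$. Let $\Sigma$ be the set of $\alpha \in \N^d$ with $|\alpha| = a$ that have at least one zero entry. Its cardinality
\[
v = \binom{a+d-1}{d-1} - \binom{a-1}{d-1}
\]
is a polynomial in $b$ of degree $d-2$. Fix $b$ so large that $v \leq \binom{b+d-1}{d-1}$. For $q \geq 1$, put
\[
e = aq, \qquad c = dq, \qquad s = e + c, \qquad D = 10dq.
\]
Then $e = bD$, $D \geq 5c+5$ and $q \leq s-e$. As $\dim_\sk P_s$ is a polynomial in $q$ of degree $d-1$, we have
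\begin{equation}\label{large}
\binom{q+d}{d} > v\dim_\sk P_s
\end{equation}
for all large $q$. Fix such a $q$. Let $\mathbb A$ be the affine space over $\sk$ parametrizing $v$-tuples $(F_1,\ldots,F_v)$ of forms of degree $e$. We show that each of (A), (B) and (C) holds on a nonempty open subset of $\mathbb A$.

\smallskip\noindent
{\it Condition} (A). Let $\mathcal U \inc \mathbb A$ be the open set on which $(P_{i-e})^v \to P_i$ is injective for all $i \leq s$. Over $\mathcal U$, the spaces $R_i$ and $\w_i$ form vector bundles. Condition (A) says that the bundle maps
\[
R_i \to (R_{i+1})^d, \quad z \mapsto (x_jz)_j \qquad (0 \leq i < s)
\]
and
\[
\bigoplus_i \Hom_\sk(\w_i,R_{i+2s-1}) \to \bigoplus_i \Hom_\sk(\w_i,R_{i+2s})^d, \quad \varphi \mapsto (x_j\varphi - \varphi x_j)_j
\]
are injective on the fiber. So it defines an open subset of $\mathcal U$. By the choice of $b$, there are $v$ distinct monomials of degree $e = bD$ whose exponents are all divisible by $D$. By Proposition \ref{grid}, they give a point of this open subset.

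At that point, \eqref{box} shows that the $e$ monomials $X_1^{c+1}X_2^iX_3^{e-1-i}$, $0 \leq i < e$, are nonzero in $R_s$. Hence $\dim_\sk R_s \geq e$ on all of $\mathcal U$.

\smallskip\noindent
{\it Condition} (B). This is the surjectivity of a linear map depending polynomially on the $F_j$, so it is an open condition. We verify it for
\[
\mf_0 = (X^{q\alpha} : \alpha \in \Sigma).
\]
Let $\beta \in \N^d$ with $|\beta| = 2a$. At most one entry of $\beta$ exceeds $a$. As $d \geq 3$, there are $i \neq j$ with $\beta_i,\beta_j \leq a$. Split $X^\beta$ into two monomials of degree $a$, putting all of $X_i^{\beta_i}$ in the first and all of $X_j^{\beta_j}$ in the second. This shows that $\beta \in \Sigma + \Sigma$. Hence $\mf_0^2 = (X_1^q,\ldots,X_d^q)^{2a}$.

If $u \in \N^d$ and $|u| = e+s-1 = (2a+d)q - 1$, then
\[
\sum_i \lfloor u_i/q \rfloor \geq \frac{|u| - d(q-1)}{q} \geq 2a.
\]
Thus $X^u \in \mf_0^2$, as required.

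\smallskip\noindent
{\it Condition} (C). Let $\mathbb P$ be the projective space of nonzero forms of degree $q$. The pairs $((F_j),G)$ for which $(\mf + (G))_s \neq P_s$ form a closed subset of $\mathbb A \times \mathbb P$. Its image in $\mathbb A$ is closed, and (C) holds outside this image. We show that the point defined by $\mf_0$ is not in the image.

Let $G$ be a nonzero form of degree $q$ over any extension field of $\sk$, and let $X^\delta$ be its leading monomial for some term order. If a monomial $X^u$ of degree $s$ is not divisible by $X^\delta$, then $u_i < q$ for some $i$. Moreover,
\[
\sum_j \lfloor u_j/q \rfloor \geq \frac{s - d(q-1)}{q} \geq a.
\]
So $u \geq q\alpha$ for some $\alpha \in \N^d$ with $|\alpha| = a$ and $\alpha_i = 0$, and hence $X^u \in \mf_0$. Thus the initial ideal of $\mf_0 + (G)$ contains all monomials of degree $s$, and therefore so does $\mf_0 + (G)$.

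\smallskip
Since $\sk$ is infinite, the three nonempty open sets have a common $\sk$-point. The corresponding ring $R$ is level of embedding dimension $d$ and satisfies (A), (B) and (C). It satisfies (D) by \eqref{large}, because $r \leq \dim_\sk P_s$. Proposition \ref{criterion} now gives (i) and (iii). Statement (ii) follows from Lemma \ref{A} and Remark \ref{adj}, since $\soc(R)$ is self-dual. Finally, $r \geq e = aq$, and $q$ may be taken arbitrarily large.
\end{proof}

\begin{remark}
In \cite{EH,EHM}, covers of $\sk[[X_1,\ldots,X_d]]/\mb$ are sought among the quotients of the same power series ring. By Theorem \ref{two}, nothing is lost in this way when $d = 2$ and $\sk$ is infinite. For each $d \geq 3$ the number of variables does matter. If $R$ is as in Theorem \ref{three}, then every Gorenstein cover of embedding dimension less than $d+r$ has length greater than $2\lm(R)$.
\end{remark}

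\end{document}
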